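\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial Inapproximability for Truthful Procurement\\ from Three Submodular Sellers}
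\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multidimensional covering mechanism design in the form of a {\em procurement
auction}. A buyer needs $m$ items, each seller has a private monotone submodular cost
function, and the goal is to minimize the total cost. With two sellers, the VCG mechanism
runs in polynomial time. With three, a $3/2$-approximation is known if incentives are
ignored.

We prove that, unless $\NP\subseteq\Ppoly$, no polytime deterministic or universally
truthful mechanism for three sellers has approximation ratio $m^{1/300}$. This holds even
when all costs are explicitly given rank functions of partition matroids and only one
seller is strategic. Since ratio $3m$ is achievable, the best ratio of such mechanisms is
$m^{\Theta(1)}$.

The proof rests on an {\em uncrossing method}, which shows that the menu of an efficient
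truthful mechanism must be submodular on average. The method also determines, up to
squaring, the best deterministic ratio for one seller competing with independent copies of
any fixed public cost function. Finally, for additive costs over publicly known covering
objects, we show that there is no general reduction from truthful-in-expectation mechanism
design to approximation algorithms, unless $\NP=\RP$.
\end{abstract}

\section{Introduction}\label{intro}

A mechanism solves an optimization problem whose input is held by self-interested agents.
It is {\em truthful} if its payments make honest reporting a dominant strategy. When the
objective is the agents' total cost, the VCG mechanism is truthful and optimal, but it
needs an exact optimum. A central question of algorithmic mechanism design is how much is
lost when the mechanism must also run in polynomial time.

This paper considers that question for {\em covering} problems, or procurement auctions,
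in which a buyer needs $m$ items and each seller has many private cost parameters. For
packing problems, Lavi and Swamy~\cite{LS} convert LP-based approximation algorithms into
truthful-in-expectation mechanisms with the same ratio. They leave multidimensional
covering open. Minooei and Swamy~\cite{MS} took up this problem and pointed out that
almost nothing was known about truthful approximation in procurement. They gave a
2-approximation mechanism for facility location, and an $O(r^2\log|V|)$-approximation
mechanism for vertex cover when each agent owns at most $r$ vertices. The general question
remained: does a good approximation algorithm for a covering problem imply a good truthful
mechanism, and if not, what is the obstacle?

\paragraph{Our results and techniques.}
We show that the answer is no, and we identify two obstacles.

The first already arises in the model of~\cite{MS}, where the covering objects are public
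and costs are additive (Section~\ref{additive}). If one agent can supply a whole instance
of an NP-hard covering problem, then every truthful-in-expectation mechanism with a bounded
ratio must solve that instance exactly (Theorem~\ref{addthm}). In particular, set cover
with two agents has no polytime mechanism with even an exponential ratio, unless
$\NP=\RP$. The proof is short.

One may hope that this is the only obstacle, and that good mechanisms exist once each
seller's own costs are tractable. The natural test case is {\em monotone submodular}
costs, the standard model of economies of scale. Here two sellers can be handled exactly,
three admit a $3/2$-approximation algorithm~\cite{Miz}, and any number admit a
$(1+\ln m)$-approximation algorithm~\cite{ST}. Our main result (Theorem~\ref{main}) is
that truthfulness costs a polynomial factor as soon as there is a third seller:
\begin{quote}
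Unless $\NP\subseteq\Ppoly$, no polytime universally truthful mechanism for three sellers
with submodular costs has approximation ratio $m^{1/300}$.
\end{quote}
The costs in the proof are very simple. A seller groups items into disjoint bundles, and
can supply an item alone at cost 1 or a whole bundle at a fixed cost. These data are given
to the mechanism explicitly, so no oracle or hidden information is involved. To our
knowledge, no superconstant gap between algorithms and truthful mechanisms was known for
submodular procurement with a fixed number of sellers. We have not optimized the exponent.

The proof (Section~\ref{submod}) fixes the costs of sellers 2 and 3 and studies the menu
offered to seller 1. Roughly, let $h(U)$ be the payment that seller 1 must give up to
avoid supplying the set $U$, and let $g(U)$ be the cost of obtaining $U$ from the other
two. A good approximation ratio forces $h$ to be close to $g$. Polynomial running time, as
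we show, forces $h$ to be submodular on average. These demands conflict, because $g$ can
be the vertex-cover number of a set of edges in a bipartite graph, which is polynomially
far from every submodular function.

The main step is to derive submodularity from efficiency (Theorem~\ref{uncross}). We know
$h$ only up to a polynomial factor, yet we want to use it to compute a maximum cut
{\em exactly}. Two ideas make this possible. First, we build each bundle from many
independent random pieces. The value of $h$ on every union of bundles is then essentially
determined by a short vector of statistics. Second, we find a vector of statistics at which
the averaged menu is supported from below by a paraboloid whose slope violates
submodularity. Near that point, the seller's choice from the menu is an instance of Max-Cut.

The method is not tied to vertex cover. Suppose that a single seller competes with
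independent copies of a fixed public cost function, and let $\kappa$ be the best factor
within which that function can be approximated by a submodular one. Then the best ratio of
a polytime deterministic truthful mechanism lies between $\sqrt\kappa$ and $\kappa$,
unless $\NP\subseteq\Ppoly$ (Theorem~\ref{gapthm}).

Theorem~\ref{main} has two limitations. A seller's bundles are part of its private type,
so the theorem says nothing about the vertex-cover problem of~\cite{MS}, where the objects
are public. It also does not cover truthfulness in expectation. That case remains open
when all three sellers are strategic. When only one is, a truthful-in-expectation
2-approximation exists (Appendix~\ref{upper}), so in that setting the two notions of
randomized truthfulness are polynomially separated.

\paragraph{Related work.}
Earlier impossibility results for covering concern restricted kinds of mechanisms. Nisan
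and Ronen~\cite{NR} showed that truthful VCG-based mechanisms for cost minimization are
either optimal or have unbounded ratio. Dughmi and Roughgarden~\cite{DR} observed the
analogous fact for maximal-in-distributional-range mechanisms. Theorem~\ref{addthm} reaches
a similar conclusion without restricting the mechanism. Such restricted bounds do not
settle the general question: the vertex-cover mechanisms of~\cite{MS} circumvent them.

The algorithmic side of submodular procurement is studied in~\cite{ST,GKTW,CE,Miz}, under
names such as submodular cost allocation and combinatorial reverse auction.

For maximization problems, separations between algorithms and truthful mechanisms were
proved by Papadimitriou, Schapira and Singer~\cite{PSS} for public projects, and by
Dobzinski~\cite{Dob}, Dughmi and Vondr\'ak~\cite{DuV}, and Dobzinski and
Vondr\'ak~\cite{DoV} for submodular combinatorial auctions. The last three papers are the
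closest to ours. From~\cite{Dob} we take the strategy of showing that one agent's menu is
hard to optimize over, and from~\cite{DuV} the idea of analyzing the menu on random sets.
Those proofs hide a good set inside a value oracle or a succinctly described valuation.
Ours uses explicit costs and a different property of the menu. Size alone is no obstacle in
procurement, since the two-seller VCG menu is exponentially large and still tractable.

That a non-submodular Boolean cost function, together with linear terms, can encode
Max-Cut is a standard idea in valued constraint satisfaction~\cite{CCJK}. That the
vertex-cover number is polynomially far from submodular follows from the cost-sharing
lower bound of Immorlica, Mahdian and Mirrokni~\cite{IMM}, as noted in~\cite{GNR}. We need
a short explicit certificate of this fact for bipartite graphs, and give one in
Section~\ref{three}. The quantity $\kappa$ is the {\em submodularity gap} studied by
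B\"ohm et al.~\cite{BBLM}.

\section{Preliminaries}\label{prelim}

In a {\em procurement auction} there is a set $I$ of $m$ items and there are $n$ sellers.
Seller $i$ has a private monotone cost function $f_i:2^I\to\R_{\ge0}$ with
$f_i(\emptyset)=0$. An allocation is a tuple $(S_1,\ldots,S_n)$ with $\bigcup_iS_i=I$, and
its cost is $\sum_if_i(S_i)$. We write $\OPT$ for the minimum cost. The sets $S_i$ may
overlap, so our lower bounds also apply to mechanisms that must output a partition. We
write $[L]$ for $\{1,\ldots,L\}$, $\one_S$ for an indicator vector, and $\|\cdot\|$ for the
Euclidean norm.

A function $f$ is {\em submodular} if $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$ for all $X,Y$.
Our main lower bound uses only the following monotone submodular functions.

\begin{definition}
A {\em partition-matroid cost} is given by a list of disjoint {\em bundles}
$G_1,\ldots,G_t\subseteq I$ and integers $D_1,\ldots,D_t\ge0$. It is the function
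$f(S)=\sum_{j}\min\{|S\cap G_j|,D_j\}$. A seller reports it by submitting the list.
\end{definition}

A mechanism maps reports to an allocation and payments. A seller's utility is its payment
minus its true cost for the set it supplies.

\begin{definition}
A deterministic mechanism is {\em truthful} if, whatever the others report, any report
that describes a seller's true cost maximizes that seller's utility. A randomized
mechanism is {\em universally truthful} if it is truthful for every fixing $\omega$ of its
random bits. It is {\em truthful in expectation} if true reports maximize expected
utility. A mechanism has {\em approximation ratio} $\rho$ if its expected cost is at most
$\rho\cdot\OPT$ on every input.
\end{definition}

Our lower bounds do not assume individual rationality, and they need only the allocation,
not the payments, to be computable in polynomial time.

We use the following standard facts. Max-Cut in unweighted graphs is NP-hard~\cite{GJS}.
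Polynomial-size randomized circuits with bounded error can be derandomized~\cite{Adl}. A
submodular function can be minimized in polynomial time from a value oracle~\cite{GLS}.
We also use the bounded-differences inequality.

\begin{theorem}[McDiarmid~\cite{McD}]\label{mcd}
Let $Z$ be a function of $L$ independent random variables. If changing one variable
changes $Z$ by at most $b$, then $\Pr[|Z-\E Z|>t]\le2\exp\bigl(-2t^2/(Lb^2)\bigr)$.
\end{theorem}

\section{No general black-box reduction for additive costs}\label{additive}

In this section only, we use the model of~\cite{MS}. Each agent owns a public set of
covering objects and has a private nonnegative cost for each of them. Consider a covering
problem whose instances consist of a set $T$ of $N$ objects and a nonempty upward-closed
family $\F\subseteq2^T$ of feasible sets, with membership testable in polynomial time. In
its {\em two-agent version}, agent 1 owns $T$, and agent 2 owns one further object that
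covers everything. Neither agent has a monopoly.

\begin{theorem}\label{addthm}
Suppose that finding a smallest member of $\F$ is NP-hard. Unless $\NP=\RP$, the two-agent
version has no polytime truthful-in-expectation mechanism with ratio $\rho=2^{N^a}$, for
any constant $a$.
\end{theorem}

\begin{proof}
Fix the cost of agent 2 at $B=\lceil2\rho N(N+1)\rceil$. Let $P(c)$ be the expected payment
to agent 1 when it reports $c$. Let $S^*$ be a smallest member of $\F$, and let $S$ be the
random set bought from agent 1 when it reports $\one_T$.

For a rational $t>0$, put $c'=t\one_{T\sm S^*}$. The optimum under $c'$ is zero, so on this
report the mechanism almost surely buys a subset of $S^*$ from agent 1. We apply
truthfulness three times: type $0$ does not gain by reporting $\one_T$, type $c'$ does not
gain by reporting $0$, and type $\one_T$ does not gain by reporting $c'$. This gives
\[
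P(0)\ge P(\one_T),\qquad P(c')\ge P(0)-tN,\qquad P(\one_T)-\E|S|\ge P(c')-|S^*|.
\]
Adding these inequalities and letting $t\to0$ gives $\E|S|\le|S^*|$.

Let $p_0=\Pr[S\notin\F]$, and let $p_1$ be the probability that $S\in\F$ and $|S|>|S^*|$.
If $S\notin\F$, the object of agent 2 is bought, so $p_0\le\rho N/B$. Also
$|S^*|\ge\E|S|\ge(1-p_0)|S^*|+p_1$, so $p_1\le Np_0$. Hence $p_0+p_1\le1/2$. One run of the
mechanism on an input of polynomial length therefore finds a smallest member of $\F$ with
probability at least $1/2$. Since membership in $\F$ can be checked, $\NP=\RP$.
\end{proof}

Taking $\F$ to be the vertex covers of a graph gives the following corollary, for a problem
that has a 3-approximation by LP rounding.

\begin{corollary}
Unless $\NP=\RP$, multidimensional set cover has no polytime truthful-in-expectation
mechanism with ratio $2^{\poly(N)}$, even with two agents and each item in three sets.
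\end{corollary}

\section{Hardness of truthful submodular procurement}\label{submod}

We now turn to sellers whose own costs pose no computational difficulty.

\begin{theorem}\label{main}
Unless $\NP\subseteq\Ppoly$, there is no polytime universally truthful
$m^{1/300}$-approximation mechanism for three sellers with partition-matroid costs. This
holds even if truthfulness is required only for seller 1.
\end{theorem}

Section~\ref{menus} relates a mechanism's menu to its approximation ratio.
Section~\ref{method} develops the uncrossing method. We apply the method in
Section~\ref{three} to prove Theorem~\ref{main}, and in Section~\ref{gap} to arbitrary
public costs.

\subsection{Menus}\label{menus}

It is convenient to work with a {\em one-seller problem}. The seller has a
partition-matroid cost $f$. If it supplies $S$, the remaining items are obtained at a
public cost, and the total is $f(S)+g(I\sm S)$. We assume that $g$ is monotone, that
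$g(\emptyset)=0$, and that adding one item increases $g$ by at most 1.

Let $\A$ be the allocation rule of a deterministic truthful mechanism. Two reports that
lead to the same set $S$ must lead to the same payment $P(S)$, as otherwise the type with
the lower payment would imitate the other. Put $q(S)=\max_{S'}P(S')-P(S)$ for $S$ in the
range of $\A$, and $q(S)=\infty$ for all other $S$. Then $\min_Sq(S)=0$, and truthfulness
says that
\begin{equation}\label{tax}
\A(f)\ \text{ minimizes }\ f(S)+q(S)\ \text{ over all }S\subseteq I.
\end{equation}

\begin{definition}
The {\em menu function} of the mechanism is
$h(U)=\min_{S\subseteq I}\bigl(|S\cap U|+q(S)\bigr)$.
\end{definition}

Clearly $h$ is monotone, $h(\emptyset)=0$, and adding one item increases $h$ by at most 1.
In particular, $0\le h\le m$. The next lemma shows that one call to $\A$ solves an
optimization problem over $h$ exactly.

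\begin{lemma}\label{demand}
Let $W$ and $(G_v)_{v\in V}$ be disjoint sets of items, and let $D_v\ge0$ be integers. For
$J\subseteq V$ put $U_J=W\cup\bigcup_{v\in J}G_v$ and $D(J)=\sum_{v\in J}D_v$. Consider the
partition-matroid cost
\[
f(S)=|S\cap W|+\sum_{v\in V}\min\{|S\cap G_v|,D_v\}.
\]
If $S=\A(f)$, then $J=\{v:|S\cap G_v|\le D_v\}$ minimizes $h(U_J)-D(J)$ over all subsets of
$V$.
\end{lemma}

\begin{proof}
For all $S'$ and $J'$ we have $f(S')\le|S'\cap U_{J'}|+D(V\sm J')$, with equality for the
pair $(S,J)$. By~\eqref{tax},
\[
h(U_J)+D(V\sm J)\le f(S)+q(S)=\min_{S'}\bigl(f(S')+q(S')\bigr)\le h(U_{J'})+D(V\sm J').
\]
Subtracting $D(V)$ from both sides proves the lemma.
\end{proof}

\begin{lemma}\label{sandwich}
Consider a universally truthful $\rho$-approximation mechanism for the one-seller problem,
and let $h_\omega$ be its menu function for the random bits $\omega$. For every
$U\subseteq I$,
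\[
\frac{g(U)}{4\rho}-1\le\E_\omega[h_\omega(U)]\le\rho(1+\ln m)\,g(U)+1.
\]
If the mechanism is deterministic, then $g(U)/\rho-1\le h(U)\le\rho\,g(U)+1$.
\end{lemma}

\begin{proof}
For an integer $D\ge1$, let the seller's cost be $f(S)=\min\{|S\cap U|,D\}$. Buying
$I\sm U$ from the seller shows that $\OPT\le g(U)$, and buying $I$ shows that $\OPT\le D$.
Let $S$ be the set chosen by the mechanism. We apply Lemma~\ref{demand} with $W=\emptyset$
and the single bundle $U$.

If $h_\omega(U)>D$, then $|S\cap U|>D$, and the seller incurs cost $D$. If
$h_\omega(U)<D$, then $|S\cap U|\le D$, and the total cost is at least
$|S\cap U|+g(U\sm S)\ge g(U)$. The approximation guarantee therefore gives
\begin{equation}\label{tails}
D\cdot\Pr[h_\omega(U)>D]\le\rho\,g(U),\qquad g(U)\cdot\Pr[h_\omega(U)<D]\le\rho D.
\end{equation}
The upper bound on the expectation follows from the first inequality and
$\E[h_\omega(U)]\le1+\sum_{D=1}^{m}\Pr[h_\omega(U)>D]$. For the lower bound, take
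$D=\lfloor g(U)/(2\rho)\rfloor$. The claim is trivial if $D=0$. Otherwise the second
inequality gives $\Pr[h_\omega(U)\ge D]\ge1/2$, so $\E[h_\omega(U)]\ge D/2$.

For a deterministic mechanism, use $D=\lfloor\rho g(U)\rfloor+1$ in the first inequality
of~\eqref{tails} and $D=\lfloor h(U)\rfloor+1$ in the second.
\end{proof}

\subsection{The uncrossing method}\label{method}

Let the item set be $I=[L]\times\Omega$, that is, $L$ {\em copies} of a set $\Omega$. Let
$\Pi$ be a group of permutations of $\Omega$ that can be sampled efficiently. We will use
only the trivial group and the group of row and column permutations of a square grid. The
{\em shape} of $X\subseteq\Omega$ is its orbit $[X]=\{\pi X:\pi\in\Pi\}$.

Fix a set $\T$ of shapes. Let $\Delta\subseteq\R^\T$ be the set of probability vectors, and
let $e_\tau$ be the unit vector of the shape $\tau$. Each $\mu\in\Delta$ defines a random set
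$U\sim\mu$ of items: independently in each copy, draw a shape from $\mu$ and take a
uniformly random member of it. For a menu function $h$, define the {\em averaged menu}
\[
H(\mu)=\frac1L\,\E_{U\sim\mu}[h(U)].
\]

\begin{definition}
An {\em uncrossing vector} is a vector $e_{[X\cup Y]}+e_{[X\cap Y]}-e_{[X]}-e_{[Y]}$, where
$X,Y\subseteq\Omega$ and all four shapes belong to $\T$.
\end{definition}

For a submodular function on $\Omega$ that depends only on shapes, moving along an
uncrossing vector cannot increase the average value. The next theorem says that, for an
efficient mechanism, such moves cannot noticeably increase $H$ either.

\begin{theorem}\label{uncross}
Let $Q\ge100$ be an integer with $|\Omega|,|\T|\le Q$, and let $L=Q^{31}$. Let $\A$ be the
allocation rule of a deterministic truthful mechanism on $[L]\times\Omega$, with averaged
menu $H$. Suppose that $\mu^0,\mu^1\in\Delta$ satisfy the following conditions.
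\begin{enumerate}
\item[(i)] $\mu^1-\mu^0$ is a nonnegative combination of uncrossing vectors whose
coefficients sum to at most $Q$.
\item[(ii)] $H(\mu^1)\ge H(\mu^0)+1/Q$.
\end{enumerate}
Then there is a randomized algorithm that, with probability at least $2/3$, finds a maximum
cut in any given graph with at most $Q$ vertices and at most $Q$ edges. It uses $\poly(Q)$
time, $\poly(Q)$ calls to $\A$, and $\poly(Q)$ bits of advice that do not depend on the
graph.
\end{theorem}

\begin{proof}
Lemma~\ref{support} below gives a point $\mu^*\in\Delta$, a vector $w\in\R^\T$ with
$\|w\|\le2Q^2$, and an uncrossing vector $u$, such that
\begin{align}
\mu^*_\tau&\ge Q^{-4}&&\text{for all }\tau\in\T,\label{interior}\\
H(\mu)&\ge H(\mu^*)+\ip{w}{\mu-\mu^*}-Q^6\|\mu-\mu^*\|^2&&\text{for all }\mu\in\Delta,\label{parab}\\
\delta:=\ip wu&\ge\tfrac12Q^{-2}.\label{viol}
\end{align}
Let $X,Y$ be sets that define $u$. Write $u=e_\cup+e_\cap-e_X-e_Y$, and write
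$w_\cup,w_\cap,w_X,w_Y$ for the corresponding coordinates of $w$. The four shapes need not
be distinct.

Put $\lambda=w_\cup-w_\cap$. We claim that $\lambda\ge0$. For small $\epsilon>0$, the vector
$\mu=\mu^*+\epsilon(e_\cap-e_\cup)$ lies in $\Delta$ by~\eqref{interior}. It replaces some
random images of $X\cup Y$ by the corresponding images of $X\cap Y$, so $H(\mu)\le H(\mu^*)$
by monotonicity of $h$. Now~\eqref{parab} gives $\epsilon\lambda\ge-2Q^6\epsilon^2$, and the
claim follows as $\epsilon\to0$.

Let the input graph have vertex set $V$ and $M$ edges, and put $p=Q^{-11}$. For
$J\subseteq V$, let $a(J)$, $\cut(J)$ and $b(J)$ be the numbers of edges with two, one and
zero ends in $J$, respectively. Let $\vol(J)=2a(J)+\cut(J)$ be the sum of the degrees in
$J$. Define
\[
z(J)=p\bigl(2a(J)\,e_\cup+\cut(J)\,(e_X+e_Y)+2b(J)\,e_\cap\bigr).
\]
This vector is nonnegative, and its coordinates sum to $2pM\le2Q^{-10}$. Since
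$w_X+w_Y=w_\cup+w_\cap-\delta$, we have
\begin{equation}\label{linear}
\ip{w}{z(J)}=2pMw_\cap+p\lambda\vol(J)-p\delta\cut(J).
\end{equation}

Let $J^*$ be one side of a maximum cut. The algorithm tries all of the at most $(Q+1)^2$
possible triples $(a(J^*),\cut(J^*),b(J^*))$ and returns the best cut it finds. Each triple
determines a candidate $z^*$ for $z(J^*)$, for which it does the following.

\begin{enumerate}
\item Start with empty sets $W$ and $(G_v)_{v\in V}$. Independently for each copy of
$\Omega$, draw a uniform $\pi\in\Pi$ and one of the following roles.
\begin{itemize}
\item For each {\em ordered} pair $(v,v')$ of adjacent vertices, with probability $p$: add
$\pi(X\cap Y)$ to $W$, add $\pi(X\sm Y)$ to $G_v$, and add $\pi(Y\sm X)$ to $G_{v'}$.
\item For each $\tau\in\T$, with probability $\mu^*_\tau-z^*_\tau$: add $\pi Z_\tau$ to $W$,
where $Z_\tau$ is a fixed member of $\tau$.
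\end{itemize}
These probabilities are nonnegative by~\eqref{interior}, and they sum to 1.
\item Set $D_v=\lfloor Lp\lambda\deg(v)\rfloor$ for each $v\in V$. Note that $0\le D_v\le L$.
\item Call $\A$ on the cost function of Lemma~\ref{demand}, and output the set $J$ defined
there.
\end{enumerate}

The advice consists of $X$, $Y$, the sets $Z_\tau$, the integers
$\lfloor Lp\lambda d\rfloor$ for $0\le d\le Q$, and $O(\log L)$ bits of each coordinate of
$\mu^*$. This suffices to carry out step 1 within total variation distance $1/100$ of the
stated distribution. We analyze the stated distribution for the correct guess $z^*=z(J^*)$.

Fix any $J\subseteq V$. In a copy with role $(v,v')$, the set $U_J$ is the image under $\pi$
of
\[
\begin{array}{ll@{\qquad\qquad}ll}
X\cup Y&\text{if }v,v'\in J, & X&\text{if only }v\in J,\\
Y&\text{if only }v'\in J, & X\cap Y&\text{if }v,v'\notin J.
\end{array}
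\]
Every edge occurs in both orders. Hence $U_J\sim\mu_J$, where
\[
\mu_J=\mu^*-z(J^*)+z(J).
\]
In particular $\mu_{J^*}=\mu^*$. The function $h$ is fixed before the random choices of
step 1, and changing one copy changes $h(U_J)$ by at most $Q$. By Theorem~\ref{mcd} and a
union bound, with probability at least $1-2^{Q+1}e^{-2Q}\ge0.99$ we have
\begin{equation}\label{conc}
\bigl|h(U_J)/L-H(\mu_J)\bigr|\le Q^{-14}\qquad\text{for all }J\subseteq V.
\end{equation}

Assume~\eqref{conc}, and now let $J$ be the output of step 3. By Lemma~\ref{demand},
\[
h(U_J)-h(U_{J^*})\le D(J)-D(J^*)\le Lp\lambda\bigl(\vol(J)-\vol(J^*)\bigr)+Q.
\]
Dividing by $L$ and using~\eqref{conc} gives
\begin{equation}\label{up}
H(\mu_J)-H(\mu^*)\le p\lambda\bigl(\vol(J)-\vol(J^*)\bigr)+3Q^{-14}.
\end{equation}
On the other hand, $z(J)$ and $z(J^*)$ are nonnegative, so
$\|\mu_J-\mu^*\|^2\le\|z(J)\|^2+\|z(J^*)\|^2\le8Q^{-20}$. By~\eqref{parab}
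and~\eqref{linear},
\begin{equation}\label{down}
H(\mu_J)-H(\mu^*)\ge p\lambda\bigl(\vol(J)-\vol(J^*)\bigr)
+p\delta\bigl(\cut(J^*)-\cut(J)\bigr)-8Q^{-14}.
\end{equation}
Comparing~\eqref{up} and~\eqref{down} gives
$p\delta(\cut(J^*)-\cut(J))\le11Q^{-14}$. By~\eqref{viol}, $p\delta\ge Q^{-13}/2$. Hence
$\cut(J^*)-\cut(J)\le22/Q<1$, and $J$ defines a maximum cut.
\end{proof}

It remains to find the supporting paraboloid. We apply a mean-value argument to the Moreau
envelope of $H$, a standard device in variational analysis.

\begin{lemma}\label{support}
Under the hypotheses of Theorem~\ref{uncross}, there are $\mu^*\in\Delta$, $w\in\R^\T$ with
$\|w\|\le2Q^2$, and an uncrossing vector $u$ that satisfy~\eqref{interior}, \eqref{parab}
and~\eqref{viol}.
\end{lemma}

\begin{proof}
We can couple $U\sim\mu$ and $U'\sim\mu'$ so that each copy differs with probability at
most $\frac12\|\mu-\mu'\|_1$. Each differing copy changes $h$ by at most $Q$. Therefore
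\begin{equation}\label{lip}
|H(\mu)-H(\mu')|\le\tfrac Q2\|\mu-\mu'\|_1\le Q^2\|\mu-\mu'\|.
\end{equation}

We first move away from the boundary of $\Delta$. Let $\alpha=1/(8Q^2)$, let $\bar\mu$ be
the uniform vector, and put $y^i=(1-\alpha)\mu^i+\alpha\bar\mu$ for $i=0,1$. By~\eqref{lip},
$|H(y^i)-H(\mu^i)|\le1/(8Q)$, so $H(y^1)-H(y^0)\ge3/(4Q)$. Every point on the segment from
$y^0$ to $y^1$ has all coordinates at least $1/(8Q^3)$. The direction
$d=y^1-y^0=(1-\alpha)(\mu^1-\mu^0)$ satisfies $\|d\|^2\le2$, and it has the form described in
condition (i).

For $y\in\Delta$ define
\[
\Phi(y)=\min_{\mu\in\Delta}\bigl(H(\mu)+Q^6\|\mu-y\|^2\bigr).
\]
The minimum is attained because $H$ is continuous. Taking $\mu=y$ shows that
$\Phi(y)\le H(y)$. By~\eqref{lip},
$\Phi(y)\ge H(y)-\max_{s\ge0}(Q^2s-Q^6s^2)=H(y)-1/(4Q^2)$. Hence
$\Phi(y^1)-\Phi(y^0)\ge2/(3Q)$.

Divide the segment into $R=12Q^7$ equal steps. One of them, say from $y$ to $y+d/R$,
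increases $\Phi$ by at least $2/(3QR)$. Let $\mu^*$ attain the minimum in $\Phi(y)$, and put
$w=2Q^6(y-\mu^*)$.

Since $\Phi(y)\le H(y)$, we have
$Q^6\|\mu^*-y\|^2\le H(y)-H(\mu^*)\le Q^2\|\mu^*-y\|$. So $\|\mu^*-y\|\le Q^{-4}$. This gives
$\|w\|\le2Q^2$ and $\mu^*_\tau\ge1/(8Q^3)-Q^{-4}\ge Q^{-4}$, which is~\eqref{interior}.

For every $\mu\in\Delta$, the choice of $\mu^*$ gives
\[
H(\mu)-H(\mu^*)\ge Q^6\bigl(\|\mu^*-y\|^2-\|\mu-y\|^2\bigr)
=\ip{w}{\mu-\mu^*}-Q^6\|\mu-\mu^*\|^2,
\]
which is~\eqref{parab}.

Finally, using $\mu^*$ as a candidate in the definition of $\Phi(y+d/R)$ gives
\[
\frac{2}{3QR}\le\Phi(y+d/R)-\Phi(y)\le\frac{\ip wd}{R}+\frac{Q^6\|d\|^2}{R^2}.
\]
Thus $\ip wd\ge2/(3Q)-2Q^6/R=1/(2Q)$. Since $d$ is a nonnegative combination of uncrossing
vectors whose coefficients sum to at most $Q$, one of these vectors satisfies~\eqref{viol}.
\end{proof}

\subsection{Three sellers}\label{three}

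For an integer $k\ge3$, let $r=k^2+k$ and $\Omega=[r]\times[r]$. Let $\Pi$ be the group of
row and column permutations of this grid. Put $Q=r^2$, $L=Q^{31}$ and
$I=[L]\times\Omega$, so that $m=Q^{32}=r^{64}$.

Let $f_2(S)$ be the number of rows that $S$ meets and $f_3(S)$ the number of columns that
$S$ meets, where rows and columns of different copies are distinct. Both are
partition-matroid costs. Define
\[
g(U)=\min\{f_2(S_2)+f_3(S_3):S_2\cup S_3\supseteq U\}.
\]
This is the least number of rows and columns that cover $U$. In other words, it is the
vertex-cover number of $U$, viewed as a set of edges in a bipartite graph. It satisfies the
assumptions of Section~\ref{menus}.

Let $\T$ consist of the shapes of the sets
\begin{align*}
A_i&=\bigl([k]\times[r]\bigr)\cup\{(k+s,s):1\le s\le i\}&&(0\le i\le k^2),\\
B_j&=\{(s,1):1\le s\le j\}&&(0\le j\le k).
\end{align*}
So $A_i$ consists of $k$ full rows and a diagonal of length $i$ outside them, and $B_j$
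consists of $j$ cells of one column. We have $|\T|\le Q$. Put
\[
\mu^0=\frac{e_{[A_0]}+k\,e_{[B_k]}}{k+1},\qquad
\mu^1=\frac{e_{[A_{k^2}]}+k\,e_{[B_0]}}{k+1}.
\]
The idea is that one uncrossing moves a cell from a column to the diagonal. Emptying a
column of $k$ cells saves only 1 in $g$, but it lengthens the diagonal by $k$.

\begin{lemma}\label{cert}
The vectors $\mu^0,\mu^1$ satisfy condition (i) of Theorem~\ref{uncross}. Moreover,
\[
\E_{U\sim\mu^0}[g(U)]\le2L\qquad\text{and}\qquad\E_{U\sim\mu^1}[g(U)]\ge kL/2.
\]
\end{lemma}

\begin{proof}
For $0\le i<k^2$ and $1\le j\le k$, let $X=A_i$ and
\[
Y=\{(s,i+1):1\le s\le j-1\}\cup\{(k+i+1,\,i+1)\}.
\]
Then $Y$ has shape $[B_j]$, the union $X\cup Y$ is $A_{i+1}$, and the intersection $X\cap Y$
has shape $[B_{j-1}]$. Hence
\[
u_{i,j}=e_{[A_{i+1}]}+e_{[B_{j-1}]}-e_{[A_i]}-e_{[B_j]}
\]
is an uncrossing vector. As $i$ runs from $0$ to $k^2-1$, the index $j=k-(i\bmod k)$ runs
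through $k,k-1,\ldots,1$ exactly $k$ times. The following sum therefore telescopes:
\[
\sum_{i=0}^{k^2-1}u_{i,\,k-(i\bmod k)}
=e_{[A_{k^2}]}-e_{[A_0]}+k\bigl(e_{[B_0]}-e_{[B_k]}\bigr)=(k+1)(\mu^1-\mu^0).
\]
So condition (i) holds, with coefficients that sum to $k^2/(k+1)$.

The set $A_0$ is covered by $k$ rows and $B_k$ by one column. So under $\mu^0$ the expected
cost per copy is at most $2k/(k+1)\le2$. The set $A_{k^2}$ contains $k^2$ cells in distinct
rows and columns. So under $\mu^1$ the expected cost per copy is at least
$k^2/(k+1)\ge k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that such a mechanism exists. Fix $f_2$ and $f_3$ as above, and keep only the set
$S_1$ and the payment of seller 1. Sellers 2 and 3 incur cost at least $g(I\sm S_1)$, and
the three-seller optimum equals $\min_S\bigl(f_1(S)+g(I\sm S)\bigr)$. We thus obtain a
universally truthful mechanism for the one-seller problem, with ratio
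$\rho=m^{1/300}=O(k^{0.43})$.

Let $H_\omega$ be its averaged menu for the random bits $\omega$. By Lemmas~\ref{sandwich}
and~\ref{cert},
\[
\E_\omega\bigl[H_\omega(\mu^1)-H_\omega(\mu^0)\bigr]
\ge\frac{k}{8\rho}-2\rho(1+\ln m)-\frac2L.
\]
The first term is $\Omega(k^{0.57})$ and the second is $O(k^{0.43}\log k)$. Hence, for all
large $k$, some $\omega$ satisfies $H_\omega(\mu^1)\ge H_\omega(\mu^0)+1$.

Fixing this $\omega$ gives a deterministic truthful mechanism that meets the hypotheses of
Theorem~\ref{uncross}. On the inputs used there it runs in time $\poly(k)$, so it reads
only $\poly(k)$ bits of $\omega$. We add these bits to the advice. This yields randomized
circuits of size $\poly(k)$ for Max-Cut on graphs with at most $k$ vertices and edges, for
every large $k$. Hence $\NP\subseteq\Ppoly$.
\end{proof}

The theorem extends to any larger number of sellers. Give each additional seller the cost
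$|S|$, which leaves $g$ unchanged.

\subsection{Arbitrary public costs}\label{gap}

Fix a finite set $\Omega$ and a monotone rational-valued function $g_0$ on $2^\Omega$ with
$g_0(\emptyset)=0$. Scale $g_0$ so that adding one element increases it by at most 1. Its
{\em submodularity gap} $\kappa$ is the least number $\kappa\ge1$ for which some submodular
function $\varphi$ satisfies $g_0\le\varphi\le\kappa g_0$. If there is no such number, put
$\kappa=\infty$.

Consider the one-seller problem on $I=[L]\times\Omega$ with public cost
$g(U)=\sum_{\ell\in[L]}g_0(U_\ell)$, where $U_\ell$ is the part of $U$ in copy $\ell$ and
$L$ is part of the input. The gap $\kappa$ determines, up to squaring, what efficient
deterministic mechanisms can achieve on this problem.

\begin{theorem}\label{gapthm}
(a) If $\kappa<\infty$, there is a polytime deterministic truthful $\kappa$-approximation
mechanism for every monotone submodular seller cost given by a value oracle.

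\noindent
(b) Unless $\NP\subseteq\Ppoly$, no polytime deterministic truthful mechanism has a
constant ratio $\rho<\sqrt\kappa$, even for partition-matroid costs.
\end{theorem}

\begin{proof}
(a) The gap is the optimum of a rational linear program, so it is attained by a rational
$\varphi$. Extend $\varphi$ to subsets of $I$ by summing over copies. Buy a set $S$ that
minimizes the submodular function $f(S)+\varphi(I\sm S)$, and pay
$\varphi(I)-\varphi(I\sm S)$. This is truthful, because the seller receives its favorite set
from a fixed menu. If $S^*$ is optimal, then
\[
f(S)+g(I\sm S)\le f(S)+\varphi(I\sm S)\le f(S^*)+\varphi(I\sm S^*)\le\kappa\cdot\OPT.
\]

(b) Let $\Pi$ be trivial and let $\T=2^\Omega$. Since $\rho^2<\kappa$, the linear system
\[
g_0\le\varphi\le\rho^2g_0,\qquad\ip{\varphi}{u}\le0\ \text{ for all uncrossing vectors }u
\]
has no solution $\varphi$. By Farkas' lemma, there are nonnegative vectors $\mu^0,\mu^1$
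such that $\mu^1-\mu^0$ is a nonnegative combination of uncrossing vectors and
$\ip{\mu^1}{g_0}>\rho^2\ip{\mu^0}{g_0}$. The coordinates of an uncrossing vector sum to
zero, and $\mu^1\ne0$. So we can scale both vectors by the same factor to lie in $\Delta$.
By the deterministic bounds of Lemma~\ref{sandwich},
\[
H(\mu^1)-H(\mu^0)\ge\frac{\ip{\mu^1}{g_0}}{\rho}-\rho\ip{\mu^0}{g_0}-\frac2L.
\]
The difference of the first two terms is a positive constant independent of $L$. Hence the
hypotheses of Theorem~\ref{uncross} hold for every large $Q$, with $L=Q^{31}$. It follows
that Max-Cut has polynomial-size circuits.
\end{proof}

\appendix

\section{Upper bounds}\label{upper}

We record the simple mechanisms that delimit Theorem~\ref{main}. Part (a) is folklore, and
part (c) uses the convex relaxation of Chekuri and Ene~\cite{CE}.

\begin{proposition}
The following mechanisms exist and run in polynomial time.
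\begin{enumerate}
\item[(a)] A deterministic truthful optimal mechanism for two sellers with monotone
submodular costs.
\item[(b)] A deterministic truthful $nm$-approximation mechanism for $n\ge2$ sellers with
monotone submodular costs.
\item[(c)] A 2-approximation mechanism for three sellers with partition-matroid costs that
is truthful in expectation for seller 1.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $f_1(S)+f_2(I\sm S)$ is submodular, so the VCG allocation and payments can
be computed in polynomial time.

(b) Offer seller $i$ the price $p_i(e)=\min_{j\ne i}f_j(\{e\})$ for each item $e$, and write
$p_i(S)=\sum_{e\in S}p_i(e)$. Buy from seller $i$ the largest set $S_i$ that maximizes
$p_i(S)-f_i(S)$, and pay $p_i(S_i)$. This set is found by submodular minimization. The
prices do not depend on $f_i$, so the mechanism is truthful.

If seller $i$ minimizes $f_i(\{e\})$, then the marginal cost of $e$ to $i$ is at most
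$p_i(e)$, so $e\in S_i$. Thus every item is covered. To bound the cost, let
$S_i'=\{e\in S_i:f_i(\{e\})\le p_i(e)\}$. Comparing $S_i$ with $S_i'$ and using
submodularity gives
\[
f_i(S_i)\le f_i(S_i')+p_i(S_i\sm S_i')\le\sum_{e\in S_i}\min_jf_j(\{e\})\le m\cdot\OPT.
\]

(c) For $x\in[0,1]^I$, let $\hat f(x)=\int_0^1f(\{e:x_e>\theta\})\,d\theta$ be the Lov\'asz
extension. For a partition-matroid cost, $\hat f(x)$ is the sum, over the bundles $G_j$, of
the $\min\{D_j,|G_j|\}$ largest coordinates of $x$ in $G_j$. So we can minimize
$\sum_i\hat f_i(x^i)$ subject to $x^1+x^2+x^3=\one_I$ and $x^i\ge0$ by linear programming.
The optimal value is at most $\OPT$.

Draw $\theta$ uniformly from $(0,1)$. Put $S_1=\{e:x^1_e\ge1-\theta\}$, and
$S_j=\{e:x^j_e>\theta/2\}$ for $j=2,3$. If $e\notin S_1$, then $x^2_e+x^3_e>\theta$, so $e$ is
covered. We have $\E[f_j(S_j)]\le2\hat f_j(x^j)$ for $j=2,3$, and
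$\E[f(S_1)]=\hat f(x^1)$ for every cost function $f$. The ratio is therefore at most 2.

Pay seller 1 the amount $f_2(I)-\hat f_2(x^2)-\hat f_3(x^3)$. Its expected utility is then
$f_2(I)$ minus the objective of the program, evaluated with its true cost. A true report
maximizes this quantity.
\end{proof}

\end{document}
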